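\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\AOBC}{\mathcal{AOBC}}
\newcommand{\OBC}{\mathcal{OBC}}
\newcommand{\HC}{HC^{\rm aff}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Comes-Kujawa basis theorem over an arbitrary ring]{The Comes-Kujawa basis theorem over an arbitrary ring and in arbitrary central charge}
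\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Let $\kappa$ be any commutative ring. We show that the Hom-superspaces of the cyclotomic oriented Brauer-Clifford supercategory over $\kappa$ are free over an explicit ring of bubbles, and that the Comes-Kujawa diagrams form a $\kappa$-basis exactly when $2$ is invertible. More generally, in every central charge, a quotient by a left tensor ideal satisfies a basis theorem of this kind if and only if the ideal is generated by morphisms with at most one strand. As an application, we describe the left tensor ideals of the specialized cyclotomic quotients, and find the exact range in which the basis stays linearly independent in every non-zero quotient.
\end{abstract}
\maketitle

\section{Introduction}
Comes and Kujawa conjectured a diagrammatic basis for the cyclotomic quotients of the degenerate affine oriented Brauer-Clifford supercategory, which governs translation functors for the queer Lie superalgebra. Their conjecture is now a theorem \cite{BCK,GRSS}. That theorem has three restrictions: $2$ is invertible, the ideal is generated by one monic polynomial in the dot, and the central charge is zero. We remove all three, and we find all left tensor ideals for which a theorem of this kind holds.

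Some notation is needed to state the results. From now on $\kappa$ is a commutative ring, with no assumption on $2$.

\subsection{The affine oriented Brauer-Clifford supercategory of charge $n$}
Monoidal supercategories are understood as in \cite{BE}, and all ideals are $\Z_2$-graded. We write $E=\,\uparrow$ and $F=\,\downarrow$. An object also stands for its identity morphism. A morphism written next to an object is tensored with it. Other products of morphisms are compositions, unless $\otimes$ is shown.

Strands are numbered from right to left. For $h\in\End(E)$, let $h_i$ be $h$ placed on the $i$th strand, and let $s_i$ be the crossing of strands $i$ and $i+1$. The map $\End(E^r)\to\End(E^{r+1})$, $h\mapsto Eh$, is usually suppressed.

Fix an integer $n\ge0$ and $\omega\in\{1,-1\}$. Let
$$A=\kappa\langle x,c\rangle/(c^2-\omega,\ xc+cx),$$
where $x$ is even and $c$ is odd. The \emph{monomials} $x^ic^e$ with $i\geq 0$ and $e\in\{0,1\}$ form a basis of $A$, and we put $\deg x^ic^e=i$. Let $A_{<d}$ be the span of the monomials of degree less than $d$, and let $W$ be the set of monomials of degree less than $n$.

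\begin{Defn}\label{defC}
Let $\cC=\cC_n$ be the strict $\kappa$-linear monoidal supercategory generated by objects $E,F$, even morphisms $\coev:\one\to EF$, $\ev:FE\to\one$, $s:EE\to EE$, $x:E\to E$, and an odd morphism $c:E\to E$, with the following relations.
\begin{enumerate}
\item $s^2=1$, $\ s_1s_2s_1=s_2s_1s_2$, $\ (E\ev)(\coev E)=E$ and $(\ev F)(F\coev)=F$.
\item $c^2=\omega$, $\ xc=-cx$, $\ sc_2=c_1s$ and $x_2s-sx_1=\tau$, where $\tau=1-\omega c_2c_1$.
\item Put $\sigma=(\ev EF)(FsF)(FE\coev)$ and $\ev_w=\ev\circ(Fw)$ for $w\in A$. The column
$$\rho=\big(\sigma,(\ev_w)_{w\in W}\big):FE\to EF\oplus\one^{\oplus 2n}$$
is invertible. That is, we adjoin the entries $\sigma'$ and $\eta_w$ $(w\in W)$ of a two-sided inverse.
\item Put $\eta=\sigma'\coev$ if $n=0$, and $\eta=\eta_{x^{n-1}}$ if $n>0$. Then $\ev_{x^nc}\eta=0$.
\end{enumerate}
\end{Defn}

For $n=0$ and $\omega=1$, this is the supercategory $\AOBC_\kappa$ of \cite{BCK,GRSS}. In general it is Savage's Frobenius Heisenberg supercategory \cite{Sa} of a rank one Clifford superalgebra, modulo the odd bubble in (4); cf.\ the isomeric Heisenberg category of \cite{BS}. The central charge is $n$ or $-n$, according as $F$ or $E$ is taken to be Savage's upward object. So both signs are covered.

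The \emph{partial trace} of $h\in\End(E\ob a)$ is
$$\tr(h)=(\ev\ob a)(Fh)(\eta\,\ob a)\in\End(\ob a).$$
This defines a homomorphism of $\End(\ob a)$-bimodules. The \emph{bubbles} are $\Delta_j=\tr(x^j)$ and $\Gamma_j=\tr(x^jc)$. By definition, $\Delta_j=\delta_{j,n-1}$ for $j<n$ and $\Gamma_j=0$ for $j\le n$. Consider the commutative ring
\begin{equation}\label{defB}
B=\kappa[\Delta_n,\Delta_{n+1},\ldots,\Gamma_{n+1},\Gamma_{n+2},\ldots]\big/\big(2\Delta_j\ (j\equiv n \bmod 2),\ \ 2\Gamma_j\ (j>n)\big),
\end{equation}
in which the $\Gamma_j$ are odd. Proposition~\ref{affine} will show that $\End_\cC(\one)=B$ and $\End_\cC(E)=A\otimes B$. We let $B$ act on morphisms by placing bubbles at the right edge. The odd elements of $B$ are killed by $2$, so composition is $B$-bilinear.

\subsection{Hom-superspaces and staircase diagrams}
Let $I$ be a left tensor ideal of $\cC$, and put
$$\cQ=\cC/I,\qquad R=\End_\cQ(\one),\qquad A_z=\End_\cQ(z)\ \ (z=E,F),\qquad Q(\ob a)=\Hom_\cQ(\ob a,\one).$$
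Bending strands around the left edge identifies every Hom-superspace of $\cQ$ with some $Q(\ob a)$. So it is enough to describe these.

For $h\in\End(E^r)$, the \emph{mate} $h^*\in\End(F^r)$ is defined by $\ev^{(r)}(h^*E^r)=\ev^{(r)}(F^rh)$, where $\ev^{(r)}$ consists of $r$ nested caps. Put $\eps=\ev_{x^n}\sigma':EF\to\one$.

Let $\ob b$ be a word in $E,F$, let $z$ be a letter, and suppose that the $j$th letter $\ob b_j$ is different from $z$. Let $\gamma_j:\ob bz\to\ob b\setminus j$ be the morphism which moves $z$ to the left until it is next to $\ob b_j$, and then caps off these two letters. If $z=E$, it uses the crossings $s,\sigma$ and the cap $\ev$. If $z=F$, it uses $s^*,\sigma'$ and $\eps$. Define
\begin{equation}\label{theta}
\Theta_{\ob b,z}:\bigoplus_{j:\ \ob b_j\ne z}Q(\ob b\setminus j)\otimes_RA_z\to Q(\ob bz),\qquad \varphi\otimes h\mapsto\varphi\,\gamma_j\,(\ob bh).
\end{equation}

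A \emph{matching} of $\ob a$ is a partition of its letters into \emph{arcs}, each consisting of one $E$ and one $F$. Let $z(\alpha)$ be the letter at the right end of the arc $\alpha$. Iterating \eqref{theta} gives an $R$-linear map
\begin{equation}\label{Theta}
\Theta_{\ob a}:\bigoplus_{\text{matchings } m\text{ of }\ob a}\ \ \bigotimes_{\alpha\in m}A_{z(\alpha)}\longrightarrow Q(\ob a),
\end{equation}
where the tensor products are over $R$. The image of a tensor product of monomials in $x,c$ or in $x^*,c^*$ is called a \emph{staircase diagram}. In such a diagram, each strand is decorated at the height where it is the rightmost one.

\begin{Defn}
A left tensor ideal of $\cC$ is \emph{elementary} if it is generated by endomorphisms of $\one$, $E$ and $F$.
\end{Defn}

\subsection{Cyclotomic quotients and the main results}
Call a monic polynomial $f\in\kappa[t]$ \emph{pure} if $f(-t)=(-1)^{\deg f}f(t)$. For such an $f$, let $\cC^f$ be the quotient of $\cC$ by the left tensor ideal generated by $f(x)$. When $\cC=\AOBC_\kappa$, this is the cyclotomic oriented Brauer-Clifford supercategory $\OBC^f_\kappa$.

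The normally ordered dotted diagrams of \cite{BCK,GRSS} without bubbles are, up to equivalence, indexed by a matching and a monomial on each strand. We fix one diagram in each class. Comes and Kujawa conjectured that those with fewer than $\ell=\deg f$ dots on each strand, multiplied by the monomials in the $\Delta_j$ with $j<\ell$ odd, form a $\kappa$-basis of the Hom-superspaces of $\OBC^f_\kappa$.

For $f=t^b\prod_i(t^2-u_i)$, Brundan proved this over fields of characteristic not two (see \cite{BCK}). Independently, Gao, Rui, Song and Su proved it over rings containing $2^{-1}$ \cite[Theorem~3.12]{GRSS}. For other central charges, Brundan, Savage and Webster \cite{BSW2} proved an affine basis theorem and studied generalized cyclotomic quotients. They work in characteristic zero with symmetric Frobenius superalgebras, which excludes the Clifford case.

Our main result is the following. The relations in it need not be monic, and they may involve Clifford generators and bubbles.

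\begin{Theorem}\label{main}
Let $\kappa$ be a commutative ring, let $n\ge0$, and let $I$ be a left tensor ideal of $\cC_n$.
\begin{enumerate}
\item The maps $\Theta_{\ob a}$ are surjective. They are all bijective if and only if $I$ is elementary.
\item An elementary ideal is generated by sets $S_0\subset B$ and $S_1\subset A\otimes B$ of homogeneous elements. For any such sets, let $J$ be the two-sided ideal of $A\otimes B$ generated by $S_1$. Then
$$R=B/(S_0,\tr J),\qquad A_E=(A\otimes R)/(S_1),\qquad A_F\cong A_E\Big/\sum_{w\in W}Rw,$$
the last being an isomorphism of $R$-modules.
\end{enumerate}
\end{Theorem}

For cyclotomic quotients this gives a basis.

\begin{Theorem}\label{cyc}
Let $\kappa$ be a commutative ring, and let $f$ be pure of degree $\ell\ge\max(n,1)$.
\begin{enumerate}
\item The ring $\End_{\cC^f}(\one)$ is
$$R_f=\kappa[\Delta_n,\ldots,\Delta_{\ell-1},\Gamma_{n+1},\ldots,\Gamma_{\ell-1}]\big/\big(2\Delta_j\ (j\equiv n\bmod 2),\ 2\Gamma_j\big).$$
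\item $\Hom_{\cC^f}(\ob a,\one)$ is a free $R_f$-module. A basis is given by the staircase diagrams in which each arc $\alpha$ has fewer than $\ell$ dots if $z(\alpha)=E$, and fewer than $\ell-n$ dots if $z(\alpha)=F$.
\item Each Hom-superspace of $\OBC^f_\kappa$ has an $R_f$-basis consisting of the normally ordered diagrams without bubbles and with fewer than $\ell$ dots on each strand. The Comes-Kujawa diagrams are always linearly independent over $\kappa$. They span all Hom-superspaces if and only if $2$ is invertible in $\kappa$.
\end{enumerate}
\end{Theorem}

The last theorem describes what happens to this basis in further quotients. Let $g$ be pure of degree $\ell-n$, and put
$$O(u)=\delta_{n,0}+\sum_{j\ge0}\Delta_ju^{-j-1}.$$
Let $\cC^{f,g}$ be obtained from $\cC^f$ by specializing $O(u)$ to $g(u)/f(u)$ and all $\Gamma_j$ to $0$. Let $\HC_r$ be the degenerate affine Hecke-Clifford (or affine Sergeev) superalgebra, with generators $s_i,x_i,c_i$ and signs as in Definition~\ref{defC}. Put $H^f_r=\HC_r/(f(x_1))$ and
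$$\zeta(y,y')=(y-y')^2-2(y+y').$$
If $\kappa$ is an algebraically closed field, join $y,y'\in\kappa$ by an edge when $\zeta(y,y')=0$. Thus $i(i+1)$ is joined to $(i-1)i$ and to $(i+1)(i+2)$. Let $d(f,g)\in\Z_{\ge0}\cup\{\infty\}$ be the least length of a path from the square of a root of $f$ to the square of a root of $g$.

\begin{Theorem}\label{ideals}
We have $\End_{\cC^{f,g}}(E^r)=H_r^f$ for all $r\geq0$. Moreover, the following hold.
\begin{enumerate}
\item The left tensor ideals of $\cC^{f,g}$ correspond bijectively to the sequences of two-sided ideals $J_r\subset H^f_r$ such that
$$J_r\subset J_{r+1}\quad\text{and}\quad g(x_{r+1})J_{r+1}\subset J_rH^f_{r+1}\qquad\text{for all } r\ge0.$$
\item The largest such sequence with $J_0=0$ is $N_r=\{h\in H_r^f\mid g(x_1)\cdots g(x_r)h=0\}$.
\item Let $\kappa$ be an algebraically closed field. The bases of Theorem~\ref{cyc}(2), for all words of length at most $2r$, stay linearly independent in every non-zero quotient of $\cC^{f,g}$ by a left tensor ideal if and only if $r\le d(f,g)$. In particular, $\cC^{f,g}$ has no non-zero proper left tensor ideal if and only if $d(f,g)=\infty$.
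\end{enumerate}
\end{Theorem}

For a non-elementary ideal, Proposition~\ref{closed} still determines the endomorphism algebras of the quotient. We do not obtain an explicit basis in that case.

Several ingredients come from earlier work. Lemmas~\ref{rel}--\ref{slide} are versions of relations of Brundan \cite{Br} and Savage \cite{Sa}, in the generating function form of \cite{BSW1,BS}. We prove them in order to keep track of signs and of $2$-torsion. Detecting affine relations by induction and restriction is the method of Khovanov \cite{Kh} and Mackaay-Savage \cite{MS}. Describing tensor ideals by morphisms to the unit object, or by contractions, is in the spirit of \cite{Co,DM}. The conjugated dots of Lemma~\ref{pbw} are analogues of Lambropoulou's looping elements \cite{La}. Lemma~\ref{twist} is a counterpart of the weight formula for Markov traces in \cite{GIM}.

In section~2, we develop the partial trace and compute $\End_\cC(E^r)$. Theorems~\ref{main} and~\ref{cyc} are proved in section~3, and Theorem~\ref{ideals} in section~4.

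\section{Partial traces and affine Hecke-Clifford superalgebras}

The relations in Definition~\ref{defC}(1) give
\begin{equation}\label{pitch}
\begin{gathered}
(E\ev)(\sigma E)=(\ev E)(Fs),\qquad (E\sigma)(\coev E)=(sF)(E\coev),\\
(E\sigma)(\sigma E)(Fs)=(sF)(E\sigma)(\sigma E).
\end{gathered}
\end{equation}
Let $w$ be a monomial of degree $d$. By induction on $d$,
\begin{equation}\label{comm}
w_2s-sw_1,\quad w_1s-sw_2\ \in\ A_{<d}\otimes A_{<d}.
\end{equation}
Applying \eqref{comm} twice, we obtain
\begin{equation}\label{conj}
\begin{aligned}
sw_1s-w_2&\in A_{<d-1}\otimes A+(EA)s(EA),\\
sw_2s-w_1&\in A\otimes A_{<d-1}+(AE)s(AE).
\end{aligned}
\end{equation}
The definition of $\sigma$, together with \eqref{pitch} and \eqref{comm}, also gives
\begin{gather}
(wF)\sigma-\sigma(Fw)\in\operatorname{span}\{(w''F)\coev\ev_{w'}\mid \deg w',\deg w''<d\},\label{side}\\
(E\ev_w)(\sigma E)(Fs)=(\ev E)(F\otimes sw_1s).\label{pass}
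\end{gather}
Finally, the bijection $\Hom(\one,EF)\to\End(E)$, $\psi\mapsto(E\ev)(\psi E)$, acts by
\begin{equation}\label{curl}
\sigma(Fw)\eta\mapsto\tr(sw_2),\qquad \sigma(w^*E)\eta\mapsto\tr(w_2s).
\end{equation}

Let $B'$ be the subalgebra of $\End_\cC(\one)$ generated by the $\Delta_j$ and $\Gamma_j$.

\begin{Lemma}\label{rel}
The following are consequences of Definition~\ref{defC}(1)--(3).
\begin{enumerate}
\item[(a)] $\tr(s)=\delta_{n,0}$, $\ \tr(x_2^ns)=\tr(sx_2^n)=1$, and $\tr(w_2s)=\tr(sw_2)=0$ for $w\in W$.
\item[(b)] $(Fs)(\eta E)=(\sigma'E)(E\eta)$ and $(s^*E)(F\eta)=(F\sigma')(\eta F)$.
\item[(c)] $(\eps E)(E\eta)=E$ and $(F\eps)(\eta F)=F$.
\item[(d)] $\tr(s_rhs_r)=E\tr(h)$ for $h\in\End(E^r)$ and $r\ge1$.
\item[(e)] The row $\big(\sigma',((w^*E)\eta)_{w\in W}\big):EF\oplus\one^{\oplus2n}\to FE$ is invertible, and each $\eta_w$ is a $B'$-linear combination of its last $2n$ entries.
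\item[(f)] $E\Gamma_n=\Gamma_nE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The morphism $\sigma\eta$ is $\coev$ if $n=0$, and is zero otherwise. So $\tr(s)=\delta_{n,0}$ by \eqref{curl}. The rest of (a) follows from \eqref{comm}, the identity $x_2^ns=sx_1^n+\sum_{i+j=n-1}x_2^i\tau x_1^j$, and its analogue for $sx_2^n$.

Next we prove the first identity in (b). If $n=0$, then $\sigma'=\sigma^{-1}$, and \eqref{pitch} gives
$$(Fs)(\sigma'E)(\coev E)=(Fs)(\sigma'E)(E\sigma')(sF)(E\coev)=(\sigma'E)(E\sigma')(E\coev).$$
Suppose $n>0$. We claim that $(\sigma E)(Fs)(\eta E)=E\eta$, and check this after composing with $E\rho$. Both sides are killed by $E\sigma$, by \eqref{pitch} and $\sigma\eta=0$. For $w\in W$, composing the left side with $E\ev_w$ gives $\tr(sw_1s)$ by \eqref{pass}. By \eqref{conj} this is the scalar $\tr(w)$, which proves the claim. Hence the two sides of the first identity in (b) agree after composing with $\sigma E$. By (a), both are killed by $\ev_wE$ for $w\in W$. So they are equal.

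For all $n$, it follows that $(\eps E)(E\eta)=\tr(x_2^ns)=1$.

Now reverse the order of all tensor products, and replace $(E,F,s,x,c,\omega)$ by $(F,E,s^*,x^*,c^*,-\omega)$. Taking mates shows that this preserves the relations (1)--(3). It fixes $\ev$, $\coev$, $\sigma$, $\sigma'$, $\eta$ and $\eps$. So it gives the second identities in (b) and (c).

By \eqref{pitch} and (b),
$$\tr(s_rhs_r)=(E\ev E^{r-1})(\sigma\sigma'\otimes h)(E\eta E^{r-1}).$$
Since $\sigma\sigma'=1$, we get (d).

By (a) and \eqref{curl}, the product of $\rho$ and the row in (e) is block diagonal, with blocks $1_{EF}$ and $(\pm\tr(w'w))_{w,w'\in W}$. Let $w=x^ic^e$ and $w'=x^{i'}c^{e'}$. The corresponding entry is $0$ if $i+i'<n-1$, and is $\pm\delta_{e,e'}$ if $i+i'=n-1$. So the second block is invertible over $B'$, which proves (e). Finally, (f) follows from (d) for $h=x^nc$, using \eqref{conj} if $n>0$ and $sc_1s=c_2$ if $n=0$.
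\end{proof}

By (b) and (c), $\sigma'=(\eps FE)(Es^*E)(EF\eta)$. Therefore Definition~\ref{defC}(1)--(2) and \eqref{pitch}--\eqref{conj} remain true under the substitution
\begin{equation}\label{swap}
(E,F,s,x,c,\omega,\ev,\coev,\sigma)\mapsto(F,E,s^*,-x^*,c^*,-\omega,\eps,\eta,\sigma'),
\end{equation}
which keeps the order of tensor products.

\begin{Lemma}\label{cyclic}
Put $\eta^{(2)}=(F\eta E)\eta$. In $\cC$, we have
$$(Fx)\eta=(x^*E)\eta,\qquad (Fc)\eta=(-1)^n(c^*E)\eta,\qquad (FFs)\eta^{(2)}=(s^*EE)\eta^{(2)}.$$
Moreover, the bubbles satisfy the relations of $B$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{rel}(b), both sides of the third identity equal $(F\sigma'E)(\eta\otimes\eta)$. We check the other two after composing with $\rho$.

The $\sigma$-components agree by \eqref{curl}. Indeed, $\Gamma_0=0$ gives $\tr(sx_2)=\tr(x_2s)=\delta_{n,0}x+\Delta_0E$, and $\tr(sc_2)=\tr(c_2s)=\delta_{n,0}c$. The $\ev_w$-components agree if
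\begin{equation}\label{trcyc}
\tr(wx)=\tr(xw),\qquad \tr(wc)=(-1)^{n+|w|}\tr(cw)
\end{equation}
for $w\in W$, where $|w|$ is the parity. The first equation holds because $\Gamma_j=0$ for $j\le n$. In the second, both sides vanish unless $w=x^{n-1}c$, and then both equal $\omega$.

The identities just proved imply \eqref{trcyc} for all monomials $w$. Taking $w=x^jc$ gives $2\Gamma_{j+1}=0$, and $2\Delta_j=0$ for $j\equiv n\bmod 2$. Since $\End(\one)$ is supercommutative and the odd bubbles are killed by $2$, all bubbles commute.
\end{proof}

Put $\phi(u,y)=\zeta(u^2,y)/(u^2-y)^2$, expanded in powers of $u^{-1}$. Then
$$\phi(u,x^2)=1-(u-x)^{-2}-(u+x)^{-2}.$$

\begin{Lemma}\label{slide}
We have $E\Gamma_j=\Gamma_jE$ for all $j$, and $EO(u)=(O(u)E)\,\phi(u,x^2)$. Modulo the $\Gamma_j$,
$$\tr\big((u-x_2)^{-1}s\big)\equiv(O(u)E)(u-x)^{-1}.$$
\end{Lemma}

\begin{proof}
Put $P=(u-x)^{-1}$ and $Y=\tr(P_2s)$. From $P_2s=sP_1+P_2\tau P_1$ we get
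$$Y=(O(u)E)P-\omega\,(\tr(Pc)\otimes c)P,$$
which proves the congruence. For $h=Pc^e$, the same identity gives
$$sh_1s=h_2-h_1P_2s-(-1)^e\omega\, c_1h_1P_2sc_1.$$
By Lemma~\ref{rel}(d),
$$E\tr(h)=\tr(h)E-hY-(-1)^ec\,hYc^{-1}.$$
The second summand of $Y$ contributes nothing here, because conjugation by $c$ changes each of its terms only by a sign and $2\Gamma_j=0$. If $e=1$, the first summand contributes nothing either, since $PcP=(u^2-x^2)^{-1}c$ commutes with $c$. If $e=0$, it contributes $-(O(u)E)\big((u-x)^{-2}+(u+x)^{-2}\big)$.
\end{proof}

The superalgebra $\HC_r$ has the PBW basis
$$x_1^{i_1}\cdots x_r^{i_r}c_1^{e_1}\cdots c_r^{e_r}\pi,$$
where $\pi$ lies in the symmetric group $\Sigma_r$. This is in \cite[Chapter~14]{Kl} over $\C$. These elements visibly span over $\Z$, so they form a basis over every ring. By Lemma~\ref{cyclic}, there is a homomorphism
$$\Psi_r:\HC_r\otimes B\to\End_\cC(E^r).$$

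\begin{Lemma}\label{span}
The map $\Psi_r$ is surjective. For every monomial $w$,
\begin{equation}\label{lead}
\eps(wF)\sigma\in\ev_{x^nw}+\sum_{\deg w'<n+\deg w}B'\ev_{w'}.
\end{equation}
\end{Lemma}

\begin{proof}
We prove \eqref{lead} and $\eps(wF)\coev\in B'$ together, by induction on $\deg w$. We have $\eps\sigma=\ev_{x^n}(1-\sum_{w\in W}\eta_w\ev_w)$. So \eqref{lead} follows from Lemma~\ref{rel}(e), \eqref{side} and the inductive hypothesis. The second assertion follows from \eqref{lead}, because $\coev=\sigma(Fx^n)\eta$ by \eqref{curl} and Lemma~\ref{rel}(a).

By Lemmas~\ref{rel} and~\ref{cyclic}, a planar diagram made of oriented crossings, cups, caps, $x$'s and $c$'s defines a morphism which, up to sign, depends only on its isotopy class. These morphisms span the Hom-superspaces. We have just seen that decorated circles of both orientations lie in $B'$. By Lemma~\ref{rel}(d) and \eqref{conj},
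$$E\tr(w)-\tr(w)E\in A+\sum_{\deg w'<\deg w}(\tr(w')E)A.$$
By induction on the degree and by rotation, bubbles can thus be moved across any strand, in either direction, without creating crossings.

Now work modulo diagrams with fewer crossings. Decorations pass through crossings by \eqref{comm}. A diagram with a curl vanishes, by Lemma~\ref{rel}(a) and \eqref{lead}. A diagram with a bigon vanishes, by $s^2=1$ and Definition~\ref{defC}(3). The third Reidemeister move is a rotation of the braid relation, unless the orientations alternate. In that case, \eqref{pitch} and \eqref{pass} give
$$(E\sigma')(sF)(E\sigma)=(\sigma E)(Fs)(\sigma'E)-\sum_{w\in W}(E\eta_w)(\ev E)(F\otimes sw_1s)(\sigma'E).$$
By \eqref{conj}, the sum is a combination of diagrams with at most two crossings.

These are the moves used in the usual straightening of diagrams, as in \cite{Kh,BSW2}. By induction on the number of crossings, the Hom-superspaces are spanned by the diagrams in which no strand crosses itself, two strands cross at most once, and all closed components are bubbles at the right edge. For $\End(E^r)$, such diagrams lie in the image of $\Psi_r$.
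\end{proof}

The next lemma is used both here and in section~4. Let $\kappa$ be an algebraically closed field, and let $\cQ=\cC/I$ be such that $R=\kappa$ and all $\End_\cQ(E^r)$ are finite dimensional. Then $O(u)$ specializes to a rational function. Call $y\in\kappa^r$ a \emph{weight} if $x_i^2\mapsto y_i$ defines a character of the subalgebra $\kappa[x_1^2,\ldots,x_r^2]$ of $\End_\cQ(E^r)$. Put
$$O_y(u)=O(u)\Big/\prod_{i=1}^r\phi(u,y_i).$$

\begin{Lemma}\label{pole}
If $y$ is a weight and $O_y(u)$ has a pole at $u=a$, then $(y,a^2)$ is a weight.
\end{Lemma}

\begin{proof}
Let $e\in\kappa[x_1^2,\ldots,x_r^2]$ be the primitive idempotent belonging to $y$. Let $m$ be the monic polynomial of least degree with $m(x_{r+1}^2)e=0$. Every root of $m$ extends $y$ to a weight. Since $\tr(x_{r+1}^jm(x_{r+1}^2)e)=0$ for all $j$, the series $m(u^2)(O(u)E^r)e$ has no negative powers of $u$. Applying Lemma~\ref{slide} and the character $y$, we see that $m(u^2)O_y(u)$ is a polynomial. Hence $m(a^2)=0$.
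\end{proof}

\begin{Prop}\label{affine}
The map $\Psi_r$ is an isomorphism over every commutative ring $\kappa$. So is the corresponding map for $\End_\cC(F^r)$ given by \eqref{swap}, again with $B$ acting at the right edge.
\end{Prop}

\begin{proof}
Since $\cC$ is given by generators and relations, it commutes with base change. So we may assume $\kappa=\Z$. Then $\HC_r\otimes B$ is a direct sum of copies of $\Z$ and $\Z/2$. An element of it is zero as soon as its images over $\mathbb F_2$ and over $\C$ are zero. By Lemma~\ref{span}, it is enough to prove that $\Psi_r$ is injective over these two fields.

\textbf{Case 1:} $\kappa=\mathbb F_2$. Let $\cD$ be the ordinary monoidal category over $\Z$ defined as in Definition~\ref{defC}(1)--(3), but with $c$ even, $c^2=1$, $xc=cx$ and $\tau=1+c_2c_1$. This is the Frobenius Heisenberg category of central charge $n$ for the group algebra of $\Z/2$, with upward object $F$.

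The proofs of Lemma~\ref{rel}, of the displayed identities in Lemma~\ref{cyclic}, and of Lemma~\ref{span} apply to $\cD$ with the parity signs omitted. So $\End_\cD(E^r)$ is spanned by the PBW monomials multiplied by the monomials in $\Delta_j,\Gamma_j$ $(j\ge n)$. For this Frobenius algebra, the basis theorem \cite[Theorem~7.2]{BSW2} says that these elements are linearly independent over $\mathbb Q$. Thus they form a basis over $\Z$, and hence over $\mathbb F_2$.

Over $\mathbb F_2$, the category $\cC$ is the quotient of $\cD$ by the tensor ideal generated by $\Gamma_n$. By Lemma~\ref{rel}(f) and its mate, this ideal consists of the multiples of $\Gamma_n$ placed at the right edge. So $\Psi_r$ is injective.

\textbf{Case 2:} $\kappa=\C$. Rescaling $c$, we may assume $\omega=1$. For $n=0$, the assertion is the affine basis theorem of \cite{BCK}: the normally ordered dotted diagrams with bubbles form a basis of each Hom-superspace of $\AOBC_\C$. Suppose $n>0$.

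We first construct a quotient to which Lemma~\ref{pole} applies. Put $K_m=\HC_m/(x_1^n)$. The cyclotomic Mackey theorem \cite[\S15.5]{Kl} says that
$$(K_m\otimes_{K_{m-1}}K_m)\oplus\bigoplus_{w\in W}K_m\to K_{m+1},\qquad (a\otimes b,(a_w))\mapsto as_mb+\sum_wa_ww_{m+1},$$
is bijective, the first summand being absent for $m=0$.

Let $E$ and $F$ act by induction and restriction on the opposite of the supercategory $\bigoplus_mK_m\text{-smod}$. Here $s,x,c$ act by right multiplication, and $\ev,\coev$ come from the unit and counit of adjunction. The bijection above is the relation (3). The odd bubble $\Gamma_n$ kills $K_0=\C$. By Lemma~\ref{rel}(f), it kills $K_m=E^mK_0$, and hence every supermodule. So $\cC$ acts. Evaluation at $K_0$ gives a quotient $\cQ$ with finite dimensional endomorphism algebras, $R=\C$ and $O(u)=u^{-n}$.

Put $q(i)=i(i+1)$ and $\psi_m=(u^2-q(m-1))/(u^2-q(m))$. Since $\zeta(u^2,q(i))=(u^2-q(i-1))(u^2-q(i+1))$, we have
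$$\prod_{i=0}^{m-1}\phi(u,q(i))^{-1}=\psi_m.$$
Let $\lambda_1>\cdots>\lambda_N>0$ be integers, with $N\ge r$. We claim that
\begin{equation}\label{weight}
\big(q(0),\ldots,q(\lambda_1-1),\ \ldots,\ q(0),\ldots,q(\lambda_N-1),\ q(\lambda_1),\ldots,q(\lambda_r)\big)
\end{equation}
is a weight. After $k$ complete blocks and $m<\lambda_{k+1}$ further entries, we have $O_y=u^{-n}\psi_{\lambda_1}\cdots\psi_{\lambda_k}\psi_m$. This has a pole at $u^2=q(m)$. Just before the $i$th of the last $r$ entries, we have $O_y=u^{-n}\prod_{j<i}\psi_{\lambda_j+1}\prod_{j\ge i}\psi_{\lambda_j}$. This has a pole at $u^2=q(\lambda_i)$. The claim follows from Lemma~\ref{pole}.

Now $B=\C[\Delta_{n+1},\Delta_{n+3},\ldots]$, and $Z=B[x_1^2,\ldots,x_r^2]^{\Sigma_r}$ is central in $\HC_r\otimes B$. Suppose $p\in Z\cap\ker\Psi_r$. Tensor $\Psi_r(p)$ on the right with $E^{\lambda_1+\cdots+\lambda_N}$, and evaluate at the weight \eqref{weight}. We find that $p$ vanishes at
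$$x_i^2=q(\lambda_i)\quad(1\le i\le r),\qquad O(u)=u^{-n}\psi_{\lambda_1}\cdots\psi_{\lambda_N}.$$
The coefficient of $u^{-2k}$ in $\log\psi_m$ is $(q(m)^k-q(m-1)^k)/k$, an odd polynomial in $m$ of degree $2k-1$. So the values of $\Delta_{n+1},\ldots,\Delta_{n+2M-1}$ generate the same algebra as the first $M$ odd power sums of $\lambda$. For $N\ge r+M$, these power sums and $q(\lambda_1),\ldots,q(\lambda_r)$ are algebraically independent. The allowed $\lambda$ are Zariski dense in $\C^N$. Hence $p=0$.

It remains to show that every non-zero ideal of $\HC_r\otimes B$ meets $Z$ non-trivially. Nazarov's intertwiner
$$\Phi_i=s_i(x_i^2-x_{i+1}^2)+(x_i+x_{i+1})+c_ic_{i+1}(x_i-x_{i+1})$$
interchanges $x_i$ and $x_{i+1}$, commutes with the other $x_j$, and has square $-\zeta(x_i^2,x_{i+1}^2)$; see \cite{Na} or \cite[Chapter~14]{Kl}. Invert the non-zero elements of $Z$. The resulting algebra has a basis over the field $\operatorname{Frac}B[x_1,\ldots,x_r]$ consisting of products of $c_i$'s and $\Phi_i$'s. These are units, and they act on that field by pairwise distinct signed permutations. Such a crossed product is simple. So $\ker\Psi_r=0$.

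Finally, taking mates turns the map for $F^r$ into the version of $\Psi_r$ with bubbles at the left edge. By Lemma~\ref{slide}, this version is $\Psi_r$ composed with the automorphism $O(u)\mapsto O(u)/\prod_i\phi(u,x_i^2)$ of $\HC_r\otimes B$, which fixes $\HC_r$ and the $\Gamma_j$. So it is bijective too.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{cyc}}

Fix $z\in\{E,F\}$, let $\bar z$ be the other letter, and put $H_r=\End_\cC(z^r)$. Up to the end of Lemma~\ref{base}, if $z=F$ then the symbols $s,x,c,\tau$ refer to their images under \eqref{swap}. Put $\tr_E=\tr$, and
$$\tr_F(h)=(\eps\,\ob a)(Eh)(\coev\ob a)\qquad\text{for } h\in\End(F\ob a).$$
By Proposition~\ref{affine} and \eqref{comm}, for $r\ge1$ we have
\begin{equation}\label{mackey}
H_{r+1}=H_rs_rH_r+\sum_{w}w_{r+1}H_r,
\end{equation}
where $w$ runs over all monomials. For homogeneous $h\in H_r$, we also have
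\begin{equation}\label{shs}
\tr_z(s_rhs_r)\in\tr_z(h)+H_rhH_r.
\end{equation}
For $z=E$, this is Lemma~\ref{rel}(d). For $z=F$, use $(\eps F)(Es^*)=(F\eps)(\sigma'F)$ and $(Es^*)(\coev F)=(\sigma F)(F\coev)$ to write the left side as
$$(F\eps F^{r-1})(\sigma'\sigma\otimes h)(F\coev F^{r-1}).$$
Now substitute $\sigma'\sigma=1-\sum_w\eta_w\ev_w$. The term $1$ gives $\tr_F(h)$. The term indexed by $w$ gives $\pm\alpha_rh\beta_r$, where $\alpha=(F\eps)(\eta_wF)$ and $\beta=(\ev_wF)(F\coev)$ lie in $\End(F)$.

\begin{Defn}
A finite or infinite sequence $J_0,J_1,\ldots$ of two-sided ideals $J_r\subset H_r$ is \emph{closed} if $J_{r-1}\subset J_r$ and $\tr_z(J_r)\subset J_{r-1}$ for all $r\geq 1$ in its range.
\end{Defn}

\begin{Prop}\label{closed}
\begin{enumerate}
\item The map $I\mapsto(I\cap H_r)_{r\ge0}$ is a bijection from the left tensor ideals of $\cC$ to the infinite closed sequences.
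\item Let $I$ be generated by a closed sequence $J_0,\ldots,J_d$ with $d\ge1$. Then $I\cap H_r=J_r$ for $r\le d$, and $I\cap H_r=H_rJ_dH_r$ for $r>d$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The sequence $(I\cap H_r)$ is clearly closed. By Definition~\ref{defC}(3), the identity of any word is a sum of morphisms which factor through words of the form $\bar z^pz^q$. Also, $\Hom(\bar z^pz^q,\one)$ is zero for $p\ne q$, and is identified with $H_p$ for $p=q$. So the sequence determines all morphisms to $\one$ in $I$, and hence determines $I$.

Conversely, let $I$ be generated by an infinite closed sequence $(J_m)$. Then $I\cap H_r$ is spanned by the morphisms $\varphi\,(\ob ah)\,\psi$ with $h\in J_m$ homogeneous. By the previous paragraph and the inclusions $J_m\subset J_{m+q}$, we may assume $\ob a=\bar z^p$ and $m=r+p$. The two adjunctions between $z$ and $\bar z$ turn $\varphi$ and $\psi$ into elements $\varphi',\psi'\in H_m$ such that
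$$\varphi\,(\bar z^ph)\,\psi=\tr_z^p(\varphi'h\psi')\in J_r.$$
So $I\cap H_r=J_r$.

(2) By (1) and induction, it is enough to show that $J_{d+1}=H_{d+1}J_dH_{d+1}$ satisfies $\tr_z(J_{d+1})\subset J_d$. Since $w_{d+1}$ supercommutes with $H_d$, \eqref{mackey} gives
$$J_{d+1}=J_dH_{d+1}+H_{d+1}J_d+H_ds_dJ_ds_dH_d.$$
The bimodule map $\tr_z$ sends the first two summands into $J_d$. By \eqref{shs}, it sends the third into $H_dJ_{d-1}H_d+J_d=J_d$.
\end{proof}

Definition~\ref{defC}(3) shows that an elementary ideal $I$ is generated by $I\cap H_0$ and $I\cap H_1$, for either choice of $z$. Indeed, $\End(F)\cong\Hom(EF,\one)$ and $\End(E)\cong\Hom(FE,\one)$. An element $\varphi$ of the first space equals $(\varphi\sigma)\sigma'$. An element $\varphi$ of the second equals $(\varphi\sigma')\sigma+\sum_w(\varphi\eta_w)\ev_w$.

For $h\in H_1$, put $X_i(h)=s_{i-1}\cdots s_1h_1s_1\cdots s_{i-1}$. Since $I$ is a left tensor ideal, $X_i(h)$ also makes sense in $\cQ$ for $h\in A_z$.

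\begin{Lemma}\label{pbw}
If $I$ is elementary, then the map
$$\Lambda_r:\kappa\Sigma_r\otimes A_z^{\otimes_Rr}\to\End_\cQ(z^r),\qquad \pi\otimes h^{(r)}\otimes\cdots\otimes h^{(1)}\mapsto\pi X_r(h^{(r)})\cdots X_1(h^{(1)}),$$
is bijective.
\end{Lemma}

\begin{proof}
For $I=0$, this follows from Proposition~\ref{affine} and the PBW basis, because $X_i(c)=c_i$ and $X_i(x)-x_i$ involves no dots. In general, put $J=I\cap H_1$. By Proposition~\ref{closed}, $I\cap H_r=H_rJH_r$. It is therefore enough to show that $H_rJH_r$ lies in the span $U$ of the elements $\pi X_r(h^{(r)})\cdots X_1(h^{(1)})$ with some $h^{(i)}\in J$.

We have $\pi X_i(h)\pi^{-1}=X_{\pi(i)}(h)$, and $X_j(c)$ supercommutes with $X_i(h)$ for $i\ne j$. Further, $X_2(x)=x_2-\tau s$, and $x_2$ commutes with $h_1$. Conjugating by permutations, we obtain for $i\ne j$ that
\begin{equation}\label{XX}
X_j(x)X_i(h)-X_i(h)X_j(x)=X_i(h)\,t-t\,X_i(h),
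\end{equation}
where $t$ is a conjugate of $\tau s$. In particular, $t$ involves no dots.

The ideal $H_rJH_r$ is spanned over $B$ by products of permutations, factors $X_j(c)$, factors $X_j(x)$, and exactly one marked factor $X_i(h)$ with $h\in J$ homogeneous. We use induction on the number of unmarked factors $X_j(x)$. Move the permutations to the left. Then sort the other factors by their indices, never exchanging two factors with the same index. By \eqref{XX}, each error term still has a marked factor, and it has fewer unmarked factors $X_j(x)$. The sorted product lies in $U$, because $J$ is a two-sided ideal of $H_1$.
\end{proof}

\begin{Lemma}\label{base}
If $I$ is elementary and $\ob b=\bar z^rz^{r-1}$, then $\Theta_{\ob b,z}$ is bijective.
\end{Lemma}

\begin{proof}
Identify $Q(\bar z^pz^p)$ with $\End_\cQ(z^p)$ by nested caps. Consider the summand in \eqref{theta} for which the moving strand crosses $m$ letters $\bar z$, where $0\le m<r$. By the first identity in \eqref{pitch}, the map on this summand is
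$$h'\otimes h\mapsto(s_{r-m}\cdots s_{r-1})\,h'\,(s_{r-1}\cdots s_1)\,h_1=(s_{r-m-1}\cdots s_1)\,h''\,X_1(h).$$
Here $h'\in\End_\cQ(z^{r-1})$, and $h''$ is obtained from $h'$ by $s_i\mapsto s_{i+1}$ and $X_i\mapsto X_{i+1}$. The permutations $s_{r-m-1}\cdots s_1$ represent the left cosets of $\langle s_2,\ldots,s_{r-1}\rangle$ in $\Sigma_r$. So the result follows from the bijectivity of $\Lambda_{r-1}$ and $\Lambda_r$.
\end{proof}

\begin{Prop}\label{step}
If $I$ is elementary, then $\Theta_{\ob b,z}$ is bijective for all $\ob b$ and $z$.
\end{Prop}

\begin{proof}
Both sides vanish unless $\ob bz$ has equally many $E$'s and $F$'s. We use induction on the length of $\ob b$. Put
$$\ob b^+=\ob b'FE\ob b'',\qquad \ob b^-=\ob b'EF\ob b'',\qquad \ob b^0=\ob b'\ob b''.$$
By Lemma~\ref{base}, it is enough to show that $\Theta_{\ob b^+,z}$ is bijective if and only if $\Theta_{\ob b^-,z}$ is, assuming that $\Theta_{\ob b^0,z}$ is bijective. Write $D(\ob b)$ for the domain of $\Theta_{\ob b,z}$. Below, precomposition always takes place at the displayed pair of letters.

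\textbf{Case 1:} $z=E$. Precomposition with $\sigma$ gives a map $Q(\ob b^-E)\to Q(\ob b^+E)$. We also define a map $D(\ob b^-)\to D(\ob b^+)$. On the summands with $j$ outside the pair, it is precomposition with $\sigma$. The summands with $j$ in the pair both equal $Q(\ob b'E\ob b'')\otimes_RA_E$, and there it is the identity.

These two maps commute with $\Theta$. This is clear if $j$ lies in $\ob b''$. It is the first identity in \eqref{pitch} if $j$ lies in the pair, and the third if $j$ lies in $\ob b'$.

Since $\rho$ is invertible, both maps are injective. Their cokernels are $\bigoplus_{w\in W}Q(\ob b^0E)$ and $\bigoplus_{w\in W}D(\ob b^0)$, where the $w$th summand is embedded by precomposition with $\ev_w$. If $j$ lies in $\ob b''$, then $\ev_w$ commutes with $\gamma_j$. If $j$ lies in $\ob b'$, the moving strand passes the pair by $(\sigma E)(Fs)$. By \eqref{pass}, \eqref{conj} and \eqref{pitch},
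$$(E\ev_w)(\sigma E)(Fs)=\ev_wE+\sum_{\deg w'<\deg w}\alpha_{w'}\,(\ev_{w'}E)+\beta\,(\sigma E)$$
for some morphisms $\alpha_{w'}$ and $\beta$. The last term vanishes in the cokernel.

So the map induced on cokernels is block triangular with respect to $\deg w$. Its diagonal blocks are $\Theta_{\ob b^0,E}$, up to the automorphism $\varphi\otimes h\mapsto(-1)^{|w||h|}\varphi\otimes h$. Thus it is bijective, and the snake lemma gives the required equivalence.

\textbf{Case 2:} $z=F$. In the same way, by \eqref{swap}, precomposition with $\sigma'$ gives maps $Q(\ob b^+F)\to Q(\ob b^-F)$ and $D(\ob b^+)\to D(\ob b^-)$ which commute with $\Theta$. Put $\theta_w=(w^*E)\eta$. By Lemma~\ref{rel}(e), both maps are surjective, and precomposition with the $\theta_w$ identifies their kernels with $\bigoplus_{w\in W}Q(\ob b^0F)$ and $\bigoplus_{w\in W}D(\ob b^0)$.

If $j$ lies in $\ob b'$, the moving strand passes the pair by $(s^*E)(F\sigma')$. Use Lemma~\ref{rel}(b) and the second line of \eqref{conj}, transformed by \eqref{swap}. This gives
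\begin{align*}
(s^*E)(F\sigma')(\theta_wF)&=\big(s^*(w^*F)s^*\otimes E\big)(F\eta)\\
&=F\theta_w+\sum_{\deg w'<\deg w}(F\theta_{w'})\,\alpha_{w'}+(F\sigma')\,\beta
\end{align*}
for some morphisms $\alpha_{w'}$ and $\beta$. The last term contributes nothing on the kernel. So the map induced on kernels is block triangular, with diagonal blocks $\Theta_{\ob b^0,F}$ up to the same sign automorphism. The snake lemma applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) If $I$ is elementary, all $\Theta_{\ob a}$ are bijective by Proposition~\ref{step}. For arbitrary $I$, let $I'\subset I$ be generated by the endomorphisms of $\one,E,F$ which lie in $I$. The two ideals give the same $R$, $A_E$ and $A_F$. So $\Theta_{\ob a}$ for $I$ is the bijection $\Theta_{\ob a}$ for $I'$, followed by the quotient map
$$\Hom_{\cC/I'}(\ob a,\one)\to\Hom_{\cC/I}(\ob a,\one).$$
It is surjective, and it is injective for all $\ob a$ exactly when $I=I'$.

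(2) The first assertion was noted before Lemma~\ref{pbw}. The ideals $J_0=(S_0,\tr J)$ and $J_1=J+H_1J_0$ form a closed sequence for $z=E$, and they generate $I$. So Proposition~\ref{closed} gives $R$ and $A_E$. The formula for $A_F$ follows from
\begin{equation}\label{EF}
Q(FE)=Q(EF)\sigma\oplus\bigoplus_{w\in W}R\ev_w,
\end{equation}
since precomposition with $\sigma$ is injective, $Q(FE)\cong A_E$ and $Q(EF)\cong A_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyc}]
(1) Write $f=\sum_ia_it^{\ell-i}$. Purity means that $2a_i=0$ for odd $i$. It implies $cf(x)=(-1)^\ell f(x)c$, so $J=(A\otimes B)f(x)$. Hence $R$ is obtained from $B$ by imposing
$$\Delta_j=-\sum_{i=1}^\ell a_i\Delta_{j-i},\qquad \Gamma_j=-\sum_{i=1}^\ell a_i\Gamma_{j-i}\qquad(j\ge\ell).$$
These relations eliminate the generators with $j\ge\ell$. If $\ell=n$, the relation for $\Gamma_n$ holds trivially.

By induction on $j$, the relations in \eqref{defB} with $j\ge\ell$ follow from those with $j<\ell$. This is clear for $\Gamma_j$. If $j\equiv n\bmod2$, then each term $a_i\Delta_{j-i}$ is killed by $2$, because $i$ is odd or $j-i\equiv n\bmod 2$. So $R=R_f$.

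(2) By Theorem~\ref{main}(2), $A_E$ is free over $R_f$ on the monomials of degree less than $\ell$. By \eqref{lead} and \eqref{EF}, the morphisms $\eps(wF)=\pm\eps(Ew^*)$ with $\deg w<\ell-n$ form a basis of $Q(EF)$. So these $w^*$ form a basis of $A_F$. Now apply Theorem~\ref{main}(1).

(3) Let $n=0$. Filter each Hom-superspace by the $R_f$-spans of the diagrams with at most $d$ dots, for $d\geq0$. Undotted diagrams satisfy all Reidemeister moves, and a dot passes through a crossing modulo diagrams with fewer dots. So, modulo lower terms, bubbles can be moved to the right edge. Likewise, two diagrams without bubbles which have the same matching and the same monomials agree up to sign, modulo lower terms.

A staircase diagram with at least $\ell$ dots on some strand is a combination of diagrams with fewer dots, since $f(x)=0$ in $A_E$ and $A_F$ is spanned by monomials of degree less than $\ell$. Therefore the normally ordered diagrams with fewer than $\ell$ dots on each strand span over $R_f$. By (2), their number is the rank of this free module. Since $R_f$ is commutative, they form a basis.

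Finally, $R_f$ is the direct sum of the polynomial ring in the $\Delta_j$ with $j<\ell$ odd, and of copies of $\kappa/2\kappa$. One of these copies is generated by $\Delta_0$. This proves the assertions about the Comes-Kujawa diagrams.
\end{proof}

\section{Left tensor ideals of cyclotomic quotients}

Let $f$ and $g$ be pure of degrees $\ell\ge1$ and $\ell-n$. The series $g(u)/f(u)$ has leading term $u^{-n}$, and it is multiplied by $(-1)^n$ under $u\mapsto-u$. Its product with $f(u)$ is a polynomial. So the specialization defining $\cC^{f,g}$ is a homomorphism $R_f\to\kappa$. By Propositions~\ref{affine} and~\ref{closed},
$$\End_{\cC^{f,g}}(E^r)=H_r^f.$$
By Lemma~\ref{pbw}, $H_r^f$ is a subalgebra of $H^f_{r+1}$.

These algebras do not depend on $g$, but the partial trace $\tr:H^f_{r+1}\to H^f_r$ does. Let $T$ be the partial trace for $g=1$, that is, for the quotient $\cC^{f,1}$ of $\cC_\ell$. Write $[\ \cdot\ ]_{-1}$ for the coefficient of $u^{-1}$. By Lemma~\ref{slide}, for $p\in\kappa[t]$ we have
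\begin{equation}\label{res}
\begin{aligned}
\tr\big(p(x_{r+1})c_{r+1}^e\big)&=\delta_{e,0}\,[\,p(u)g(u)V_r(u)\,]_{-1},\\
\tr\big(p(x_{r+1})s_r\big)&=[\,p(u)g(u)V_r(u)(u-x_r)^{-1}]_{-1},
\end{aligned}
\end{equation}
where
$$V_r(u)=\frac{1}{f(u)}\prod_{i=1}^r\frac{(u^2-x_i^2)^2}{\zeta(u^2,x_i^2)}.$$

\begin{Lemma}\label{twist}
\begin{enumerate}
\item $\tr(h)=T(g(x_{r+1})h)$ for all $h\in H^f_{r+1}$.
\item There are finitely many $a_i,b_i\in H^f_{r+1}$ such that $h=\sum_iT(ha_i)b_i$ for all $h\in H^f_{r+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $g(x_{r+1})$ commutes with $H_r^f$, both sides are $H^f_r$-bimodule maps. By \eqref{res}, they agree on $s_r$ and on all $w_{r+1}$. These elements generate the bimodule by \eqref{mackey}.

(2) In $\cC^{f,1}$ we have $A_F=0$ by Theorem~\ref{cyc}, so $E^{r+1}F$ is a zero object. Applying Definition~\ref{defC}(3) repeatedly, we write the identity of $FE^{r+1}$ as a sum of morphisms which factor through $E^r$. By adjunction, this sum has the form
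$$\sum_i(Fa_i)(\eta E^r)(\ev E^r)(Fb_i).$$
Composing with $(\ev E^r)(Fh)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
(1) By Proposition~\ref{closed} and Lemma~\ref{twist}(1), left tensor ideals correspond to the sequences with $J_r\subset J_{r+1}$ and $T(g(x_{r+1})J_{r+1})\subset J_r$. By Lemma~\ref{twist}(2), a right ideal $K$ of $H^f_{r+1}$ satisfies $T(K)\subset J_r$ if and only if $K\subset J_rH^f_{r+1}$. Take $K=g(x_{r+1})J_{r+1}$.

(2) Put $G_r=g(x_1)\cdots g(x_r)$. For a polynomial $p$ in $x_1,x_2$, let $p'=p(x_2,x_1)$ and $p''=p(-x_1,-x_2)$. Induction on the degree gives
$$sp=p's+\frac{p-p'}{x_2-x_1}+\omega\,\frac{p'-p''}{x_1+x_2}\,c_2c_1.$$
Hence $G_r$ commutes with the $s_i$. It also commutes with the $x_i$, and with the $c_i$ up to sign. So $N_r$ is a two-sided ideal. Clearly $N_0=0$ and $N_r\subset N_{r+1}$. Since $G_r\tr(h)=T(G_{r+1}h)$, we have $\tr(N_{r+1})\subset N_r$. Thus $(N_r)$ comes from a left tensor ideal.

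Conversely, let $(J_r)$ be a sequence as in (1) with $J_0=0$. Then $G_{r+1}J_{r+1}\subset G_rJ_rH^f_{r+1}$. By induction, $G_rJ_r=0$ for all $r$, that is, $J_r\subset N_r$.

(3) A word with $m$ letters $E$ and $m$ letters $F$ is a direct summand of $F^mE^m$. So, by (2), the stated independence holds if and only if $N_r=0$. This is equivalent to the invertibility of $g(x_1),\ldots,g(x_r)$ in the finite dimensional algebra $H_r^f$.

Put $p_m(u)=f(u)\prod_{i\le m}\zeta(u^2,x_i^2)$. Its coefficients are central in $H^f_m$, and $p_m(u)V_m(u)=\prod_{i\le m}(u^2-x_i^2)^2$. By \eqref{res} for $g=1$ and \eqref{mackey}, we have $T(p_m(x_{m+1})H^f_{m+1})=0$. So $p_m(x_{m+1})=0$ by Lemma~\ref{twist}(2).

Hence each entry of a weight is the square of a root of $f$, or is joined to an earlier entry. So every eigenvalue of $x_i^2$ is at distance at most $i-1$ from the square of a root of $f$. If $r\le d(f,g)$, it follows that $g(x_1),\ldots,g(x_r)$ are invertible.

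Suppose that $r>d=d(f,g)$. Choose a shortest path $y_1,\ldots,y_{d+1}$ from the square of a root of $f$ to the square of a root of $g$. Its vertices are distinct. So, for $0\le m\le d$, the function
$$\frac1{f(u)}\prod_{i=1}^m\frac{(u^2-y_i)^2}{\zeta(u^2,y_i)}$$
has a pole at a square root of $y_{m+1}$. By Lemma~\ref{pole}, applied in $\cC^{f,1}$, the path is a weight. The corresponding character kills $g(x_{d+1})g(-x_{d+1})=\pm g(x_{d+1})^2$. Thus $g(x_{d+1})$ is not invertible, and $0\ne N_{d+1}\subset N_r$.
\end{proof}

\begin{rem}
Theorem~\ref{ideals}(3) gives a faithfulness criterion for $\mathfrak q(N)$-supermodules which needs only $f$ and the central character. As an example, take the parabolic Verma supermodule of \cite[\S2]{GRSS} whose highest weight consists of blocks $(l_i,l_i-1,\ldots,l_i-n_i+1)$. Assume that $2l_i\notin\Z$ for all $i$, and $l_i\pm l_j\notin\Z$ for $i\ne j$. By \cite[Theorem~2.4, Proposition~2.9]{GRSS}, the action of $\AOBC_\C$ on it factors through $\cC^{f,g}$ with
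$$f=\prod_i\big(t^2-q(l_i)\big),\qquad g=\prod_i\big(t^2-q(l_i-n_i)\big).$$
Here $d(f,g)=\min_in_i$. So, for these parameters, the action on $r$ strands is faithful once all $n_i\ge r$. The argument in \cite[\S3]{GRSS} assumes $n_i\ge2r$.
\end{rem}

\end{document}
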